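# The GW ≡ CB conjecture and a determinantal refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every degree one Gromov–Witten divisor of a Grassmannian on $\overline M_{0,n}$ is the first Chern class of the corresponding critical level conformal blocks bundle. This is the GW ≡ CB conjecture. We then strengthen the equality of classes to an equality of divisors: the Gromov–Witten locus, with its multiplicities, is the degeneracy divisor of a canonical space of sections of the bundle. We also give a closed formula for the Gromov–Witten divisors of Grassmannians in every degree.

## 1. Introduction

We work over $\mathbb C$. Fix $r,l\ge1$ and $n\ge4$, and put
$$N=r+l,\qquad X=\mathrm{Gr}(r,N),\qquad H=H^*(X,\mathbb Q).$$
Let $\mathcal P$ be the set of partitions with at most $r$ rows and at most $l$ columns. For $\lambda\in\mathcal P$ and a complete flag $F$ in $\mathbb C^N$, the Schubert variety
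$$X_\lambda(F)=\{S:\dim(S\cap F_{l+j-\lambda_j})\ge j\text{ for }1\le j\le r\}$$
has class $\sigma_\lambda$. Write $e_a=\sigma_{(1^a)}$.

A tuple $\lambda^\bullet\in\mathcal P^n$ determines two objects on $\overline M_{0,n}$.

* The conformal blocks bundle (bundle of coinvariants) $\mathbb V=\mathbb V(\mathfrak{sl}_{r+1},\lambda^\bullet,l)$. It is a quotient of the constant bundle with fibre $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n}$, where $V_\lambda$ is the irreducible module of highest weight $\lambda$ [Fa].
* When $\sum|\lambda^i|=rl+dN+1$, the Gromov–Witten divisor class
$$I_d(\lambda^\bullet)=\eta_*\prod_i \mathrm{ev}_i^*\sigma_{\lambda^i},\qquad \eta:\overline M_{0,n}(X,d)\to\overline M_{0,n}.$$

For $d=1$ the numerical condition reads $\sum|\lambda^i|=(r+1)(l+1)$. We then call $\lambda^\bullet$ *critical*. The **GW ≡ CB conjecture** ([BG, Question 3.3], [CGHKLX]) asserts that $I_1(\lambda^\bullet)\equiv c_1(\mathbb V)$ for every critical tuple.

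### Previous results

Belkale and Gibney [BG] proved the case $l=1$. The case $r=1$ follows by the transposition symmetry of Belkale, Gibney and Mukhopadhyay [BGM].

Chen, Gibney, Heller, Kalashnikov, Larson and Xu [CGHKLX] reduced the conjecture to $n=4$. They proved it under the *column condition*, that the heights of the $\lambda^i$ sum to at most $2(r+1)$, and under the transposed *row condition*. They also checked it by computer for $(r,l)=(2,2),\dots,(2,11),(3,3),(3,4)$.

To my knowledge these are the best previous results. The two conditions are restrictive: a critical tuple of single boxes satisfies neither once $r,l\ge2$.

### New results

**Theorem A.** *For all $r,l,n$ and every critical tuple,*
$$I_1(\lambda^\bullet)=c_1\big(\mathbb V(\mathfrak{sl}_{r+1},\lambda^\bullet,l)\big)\quad\text{in }\operatorname{Pic}(\overline M_{0,n}).$$

The next theorem identifies the divisor itself. Let $\lambda^\bullet$ be critical and let $F=(F^1,\dots,F^n)$ be general flags in $\mathbb C^N$. The class $I_1(\lambda^\bullet)$ is represented by the effective divisor
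$$D_F=\eta_*[Z_F],\qquad Z_F=\bigcap_i\mathrm{ev}_i^{-1}X_{\lambda^i}(F^i)\subset\overline M_{0,n}(X,1).$$

A complete flag in $\mathbb C^{r+1}$ determines a highest weight line in each $V_\lambda$. Hence an $n$-tuple $E=(E^1,\dots,E^n)$ of such flags determines, up to a scalar, a pure tensor in $\bigotimes V_{\lambda^i}$ and a global section $v_E$ of $\mathbb V$. Let $U_F\subset H^0(\overline M_{0,n},\mathbb V)$ be the span of those $v_E$ for which there is a linear injection $\iota:\mathbb C^{r+1}\to\mathbb C^N$ with
$$\iota(E^i_j)\subset F^i_{l+j-\lambda^i_j}\qquad(1\le i\le n,\ 1\le j\le r).\tag{1}$$

**Theorem B.** *For every critical tuple and general $F$, we have $\dim U_F=\operatorname{rk}\mathbb V$. The determinant of the evaluation map $U_F\otimes\mathcal O\to\mathbb V$ is not identically zero, and its divisor on $\overline M_{0,n}$ is exactly $D_F$.*

Thus $D_F$ is the pullback of a Schubert divisor under the map from $\overline M_{0,n}$ to a Grassmannian defined by $\mathbb V$.

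The method also determines the Gromov–Witten divisors of higher degree. Define $\Lambda:H\to H$ by
$$\Lambda\sigma_\lambda=\sum_{\square}\,(r+c(\square))\,(l-c(\square))\,\sigma_{\lambda\setminus\square}.$$
The sum runs over the removable boxes of $\lambda$, and $c(\square)$ is the column index minus the row index. This is the lowering operator of the Lefschetz $\mathfrak{sl}_2$-action (cf. [Pr]).

**Theorem C.** *Let $d\ge1$ and $\sum|\lambda^i|=rl+dN+1$. For $J\subset[n]$, let $\sigma_J$ be the small quantum product of the $\sigma_{\lambda^i}$, $i\in J$, at $q=1$. Put $f(J)=\int_X\Lambda(\sigma_J)\cdot\sigma_{J^c}$. Then*
$$I_d(\lambda^\bullet)=\frac1{2N}\Big(\sum_{i=1}^nf(\{i\})\,\psi_i-\sum_{\{J,J^c\}}f(J)\,\delta_J\Big),\tag{2}$$
*where the second sum runs over the boundary divisors, each counted once.*

For $n=4$ this expresses every four-point genus zero invariant of $X$ through small quantum cohomology. For example, take $X=\mathrm{Gr}(2,4)$, $d=2$, and the classes $\sigma_{21},\sigma_{21},\sigma_{21},\sigma_{22}$. The formula gives $(6+6+6+8-3\cdot6)/8=1$. This is the number of conics on a quadric fourfold that pass through a general point and meet three general lines.

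### Method

After reducing to four points, we use a relation on $\overline M_{0,5}$ to reduce further to the case where two of the four partitions are single columns (§2). This step adapts the WDVV reconstruction argument of Kontsevich and Manin [KM]. Critical tuples of this form satisfy the row condition of [CGHKLX]. We need them without the criticality assumption, so we compute them independently in §3. Theorems A and C follow in §4. In §5 we prove Theorem B by combining Theorem A with Belkale's construction of conformal blocks from Schubert problems [Be].

## 2. Divisor systems

A decomposition $[n]=J_1\sqcup\dots\sqcup J_4$ into nonempty sets defines an F-curve $\Gamma_{J_1,\dots,J_4}$ in $\overline M_{0,n}$. The group $\operatorname{Pic}(\overline M_{0,n})$ is torsion free, and a divisor class is determined by its degrees on F-curves [Ke, GKM].

Let $A$ be a commutative unital $\mathbb Q$-algebra. For $\alpha_1,\dots,\alpha_n\in A$, write $\alpha_J=\prod_{i\in J}\alpha_i$.

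**Definition.** A *divisor system* on $A$ is a collection of multilinear maps $D:A^n\to\operatorname{Pic}(\overline M_{0,n})_{\mathbb Q}$, for $n\ge4$, with two properties. First, the form $\Phi_D=\deg D$ on $A^4$ is symmetric and vanishes when an argument is $1$. Second, for every F-curve,
$$D(\alpha_1,\dots,\alpha_n)\cdot\Gamma_{J_1,\dots,J_4}=\Phi_D(\alpha_{J_1},\dots,\alpha_{J_4}).\tag{3}$$

**Lemma 2.1.** *Let $G$ generate the algebra $A$. A divisor system $D$ on $A$ is determined by the numbers $\Phi_D(g,g',\alpha,\alpha')$ with $g,g'\in G$ and $\alpha,\alpha'\in A$.*

*Proof.* The difference of two divisor systems is a divisor system. So we may assume that these numbers vanish, and must show $D=0$. Write $\Phi=\Phi_D$.

Two singular fibres of the map $\overline M_{0,5}\to\overline M_{0,4}$ forgetting the fifth point give
$$\Gamma_{12,3,4,5}+\Gamma_{1,2,34,5}\equiv\Gamma_{13,2,4,5}+\Gamma_{1,3,24,5}.$$
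Intersecting with $D(x,y,u,v,w)$ yields
$$\Phi(xy,u,v,w)=\Phi(xu,y,v,w)+\Phi(x,u,yv,w)-\Phi(x,y,uv,w).\tag{4}$$

For $w\in A$, let $A_w=\{x:\Phi(x,\cdot,\cdot,w)=0\}$. This is a subspace containing $1$. If $x,y\in A_w$, then all three terms on the right of (4) vanish by symmetry. So $A_w$ is a subalgebra.

If $w\in G$, then $G\subset A_w$ by hypothesis, so $A_w=A$. By symmetry, it follows that $G\subset A_w$ for *every* $w\in A$. Hence $A_w=A$ for all $w$, that is, $\Phi=0$. By (3), $D=0$. ∎

We use three commutative products on the vector space $H$, all with unit $\sigma_\varnothing$:

* the cup product;
* the small quantum product $*$ at $q=1$;
* the level $l$ fusion product $\circ$ of $\mathfrak{sl}_{r+1}$, with $\sigma_\lambda$ standing for $V_\lambda$.

The product $\sigma_\lambda*\sigma_\mu$ is $\sigma_\lambda\sigma_\mu$ plus terms of smaller degree. So $e_1,\dots,e_r$ generate $H$ under both the cup product and $*$.

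Put $I_d(\lambda^\bullet)=0$ when $\sum|\lambda^i|\ne rl+dN+1$. Extend
$$I_d,\qquad I=\sum_dI_d,\qquad C(\lambda^\bullet)=c_1\big(\mathbb V(\mathfrak{sl}_{r+1},\lambda^\bullet,l)\big)$$
multilinearly to $H^n$. The known factorization formulas say the following.

**(F1)** *$I$ is a divisor system on $(H,*)$.* This follows from the splitting and fundamental class axioms [KM]; see [BG, Proposition 2.2].

**(F2)** *$C$ is a divisor system on $(H,\circ)$.* This follows from factorization and propagation of vacua; see [Fa, Proposition 2.7].

Since $\overline M_{0,n}(X,0)=\overline M_{0,n}\times X$, we have $I_0=0$. Thus $\Phi_I$ vanishes in total degree below $(r+1)(l+1)$. Taking the part of (F1) of total degree $(r+1)(l+1)$ gives, as in [CGHKLX]:

**(F3)** *$I_1$ is a divisor system on $H$ with the cup product.*

## 3. The case of two columns

Write $\hat\lambda$ for $\lambda$ with its first row deleted. For $1\le a,b\le r$ and $\lambda,\mu\in\mathcal P$, set
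$$\beta(a,b;\lambda,\mu)=\begin{cases}\displaystyle\int_{\mathrm{Gr}(r-1,N)}e_{a-1}\,e_{b-1}\,\sigma_{\hat\lambda}\,\sigma_{\hat\mu}&\text{if }\lambda_1=\mu_1=l,\\[2mm]0&\text{otherwise.}\end{cases}$$
Since $\dim\mathrm{Gr}(r-1,N)=(r-1)(l+1)$,
$$\beta(a,b;\lambda,\mu)\ne0\ \Longrightarrow\ a+b+|\lambda|+|\mu|=(r+1)(l+1).\tag{5}$$
We show that $I$, $C$ and the right side of (2) all have degree $\beta(a,b;\lambda,\mu)$ on $(e_a,e_b,\sigma_\lambda,\sigma_\mu)$. Below, $s_\nu$ is a Schur function, and $e_a$ also denotes $s_{(1^a)}$.

**Lemma 3.1.** *Suppose $\mu_1=l$, and put*
$$\nu(\mu)=(l+2,\ l+1-\mu_r,\ \dots,\ l+1-\mu_2).$$
*Then $\beta(a,b;\lambda,\mu)$ is the coefficient of $s_{\nu(\mu)}$ in $e_ae_bs_\lambda$.*

*Proof.* By Pieri's rule, the coefficient counts chains $\lambda\subset\kappa\subset\nu(\mu)$ whose steps are vertical strips of sizes $a$ and $b$. The first rows in such a chain must have lengths $l,l+1,l+2$. So there are no chains unless $\lambda_1=l$.

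If $\lambda_1=l$, deleting first rows is a bijection onto the chains $\hat\lambda\subset\hat\kappa\subset\widehat{\nu(\mu)}$ with vertical strips of sizes $a-1$ and $b-1$. Finally, $\widehat{\nu(\mu)}$ is the complement of $\hat\mu$ in the $(r-1)\times(l+1)$ rectangle. ∎

### 3.1. Gromov–Witten invariants

**Proposition 3.2.** $\Phi_I(e_a,e_b,\sigma_\lambda,\sigma_\mu)=\Phi_{I_1}(e_a,e_b,\sigma_\lambda,\sigma_\mu)=\beta(a,b;\lambda,\mu)$.

*Proof.* *Degree one.* The variety of lines in $X$ is $Y=\mathrm{Fl}(r-1,r+1;N)$, with tautological bundles $\mathcal K\subset\mathcal B$. Let $t:\mathbb P(\mathcal B/\mathcal K)\to Y$ be the universal line, let $p$ be its map to $X$, and put $\partial=t_*p^*$. The space $\overline M_{0,4}(X,1)$ maps birationally to the fourth fibre power of $t$, compatibly with the evaluation maps. Hence, as in [CGHKLX],
$$\Phi_{I_1}(\alpha_1,\dots,\alpha_4)=\int_Y\partial\alpha_1\,\partial\alpha_2\,\partial\alpha_3\,\partial\alpha_4.\tag{6}$$

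Let $y=c_1(\mathcal O_{\mathbb P(\mathcal B/\mathcal K)}(1))$ and $h_j=s_{(j)}((\mathcal B/\mathcal K)^*)$, with $h_{-1}=0$. Then $p^*\sigma_\lambda=\sum_jy^js_{\lambda/(j)}(\mathcal K^*)$ and $t_*y^j=h_{j-1}$. Therefore
$$\partial\sigma_\lambda=\sum_{j=1}^{\lambda_1}h_{j-1}\,s_{\lambda/(j)}(\mathcal K^*),\qquad\partial e_a=e_{a-1}(\mathcal K^*).$$

The fibres of $Y\to\mathrm{Gr}(r-1,N)$ are copies of $\mathrm{Gr}(2,l+1)$, of dimension $2l-2$. For $i,j\le l$, the pushforward of $h_{i-1}h_{j-1}$ is therefore $0$ unless $i=j=l$, in which case it is $1$. If $\lambda_1=l$, then $s_{\lambda/(l)}=s_{\hat\lambda}$. So $\partial\sigma_\lambda\,\partial\sigma_\mu$ pushes forward to $\sigma_{\hat\lambda}\sigma_{\hat\mu}$ if $\lambda_1=\mu_1=l$, and to $0$ otherwise. Now (6) and the projection formula give $\beta(a,b;\lambda,\mu)$.

*Higher degrees.* We use Buch's kernel argument [Bu]. Suppose the degree $d\ge1$ invariant is nonzero. Then
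$$rl+dN+1=a+b+|\lambda|+|\mu|\le2r+2rl,$$
which forces $d\le r$. By [FP, Lemma 14], some degree $d$ map $\mathbb P^1\to X$ meets general translates of the four Schubert varieties.

The corresponding subbundle of $\mathcal O^N$ has rank $r$ and degree $-d$, so it has at least $r-d$ independent sections. Hence some $K\in\mathrm{Gr}(r-d,N)$ is contained in every $r$-plane on the curve. If $K\subset S$ and $S\in X_\kappa(F)$, then $\dim(K\cap F_{l+j-\kappa_j})\ge j-d$ for all $j$. So $K$ lies in the Schubert variety of $\mathrm{Gr}(r-d,N)$ indexed by $\kappa$ with its first $d$ rows deleted.

Deleting $d$ rows from each of our four partitions removes at most $2d+2dl$ boxes. The flags are general, so Kleiman's transversality theorem gives
$$rl+dN+1-2d-2dl\le(r-d)(l+d).$$
This simplifies to $(d-1)^2\le0$, so $d=1$. ∎

### 3.2. A formal identity

For a linear operator $T$ on a commutative algebra, put
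$$T^{[3]}(x,y,z)=T(xyz)-T(xy)z-T(xz)y-T(yz)x+T(x)yz+T(y)xz+T(z)xy.$$
Suppose the algebra has a symmetric pairing with $(xy,z)=(x,yz)$, and that $T$ is self-adjoint. Then
$$\big(T^{[3]}(\alpha_1,\alpha_2,\alpha_3),\alpha_4\big)=\sum_{i=1}^4(T\alpha_i,\alpha_{[4]\setminus i})-\sum_{J=12,\,13,\,23}(T\alpha_J,\alpha_{[4]\setminus J}).\tag{7}$$

Now let $\pi:\tilde A\to A$ be an algebra homomorphism. Let $\tilde T$ and $T$ be operators on $\tilde A$ and $A$ with $\tilde T^{[3]}=0$, and put $\varepsilon=T\pi-\pi\tilde T$. If $\varepsilon$ kills $x,y,z,xy,xz,yz$, then
$$T^{[3]}(\pi x,\pi y,\pi z)=\varepsilon(xyz).\tag{8}$$
To see this, subtract $\pi\tilde T^{[3]}(x,y,z)=0$ from the left side term by term.

### 3.3. Conformal blocks

Let $\theta=(1,0,\dots,0,-1)$ be the highest root of $\mathfrak{sl}_{r+1}$, with $(\theta,\theta)=2$. Let $\rho$ be the half sum of the positive roots, so $(\rho,\theta)=r$. Put
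$$w(\nu)=\frac{(\nu,\nu+2\rho)}{2(N+1)},\qquad L\sigma_\nu=w(\nu)\sigma_\nu.$$
The algebra $(H,\circ)$ has the invariant pairing $\langle\sigma_\lambda,\sigma_\mu\rangle=\delta_{\lambda^*,\mu}$, where $\lambda^*$ is the dual weight, and $L$ is self-adjoint. Fakhruddin's formula for the degree of a conformal blocks bundle on $\overline M_{0,4}$ [Fa, §3] is the right side of (7) for $T=L$. That is,
$$\Phi_C(\alpha_1,\dots,\alpha_4)=\langle L^{[3]}(\alpha_1,\alpha_2,\alpha_3),\alpha_4\rangle.\tag{9}$$

Let $\tilde A$ be the rational representation ring of $\mathfrak{sl}_{r+1}$. The Kac–Walton rule (see [Bea]) gives a ring homomorphism $\pi:\tilde A\to(H,\circ)$. It satisfies $\pi[V_\nu]=\sigma_\nu$ when $(\nu,\theta)\le l$, and it is anti-invariant under the $\rho$-shifted action of the affine Weyl group. The affine simple reflection acts by $\nu\mapsto\nu-((\nu,\theta)-l-1)\theta$. Consequently
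$$\pi[V_\nu]=\begin{cases}0&\text{if }(\nu,\theta)=l+1,\\-\sigma_{\nu-\theta}&\text{if }(\nu,\theta)=l+2.\end{cases}\tag{10}$$
Weights are taken modulo $(1,\dots,1)$. We read $\sigma_{\nu-\theta}$ as $0$ if $\nu-\theta$ is not dominant, since $\nu-\theta+\rho$ then lies on a wall.

**Lemma 3.3.** *The product $\sigma_\lambda\circ\sigma_\mu$ is $\sigma_\lambda\sigma_\mu$ plus terms of degree less than $|\lambda|+|\mu|$.*

*Proof.* First take $\sigma_\mu=e_a$ and apply Pieri's rule for $\mathrm{GL}_{r+1}$. Every partition $\nu$ that occurs has $\nu_1\le l+1$. By (10), those with $\nu_{r+1}=0$ contribute exactly the cup product. Those with $\nu_{r+1}=1$ lose a full column and contribute Schubert classes of smaller degree.

It follows that each $\circ$-monomial in the $e_a$ equals the corresponding cup monomial plus terms of smaller degree. By induction on $m$, the $\circ$-monomials of degree at most $m$ span the classes of degree at most $m$. The general case follows by expanding both factors in such monomials. ∎

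**Proposition 3.4.** $\Phi_C(e_a,e_b,\sigma_\lambda,\sigma_\mu)=\beta(a,b;\lambda,\mu)$.

*Proof.* Define $\tilde L[V_\nu]=w(\nu)[V_\nu]$ on $\tilde A$. On a tensor product of three modules, let $\Omega_J$ be the Casimir element acting diagonally on the factors in $J$. The Casimir element is quadratic, so
$$\Omega_{123}-\Omega_{12}-\Omega_{13}-\Omega_{23}+\Omega_1+\Omega_2+\Omega_3=0.$$
Taking the trace on the multiplicity space of each $V_\nu$ shows that $\tilde L^{[3]}=0$.

Put $\varepsilon=L\pi-\pi\tilde L$. It kills $[V_\nu]$ whenever $(\nu,\theta)\le l+1$. If $(\nu,\theta)=l+2$, then
$$w(\nu)-w(\nu-\theta)=\frac{(\nu+\rho,\theta)-1}{N+1}=1,$$
so $\varepsilon[V_\nu]=\sigma_{\nu-\theta}$ by (10).

A product of at most two of the three factors $e_a,e_b,s_\lambda$ involves only partitions with $\nu_1\le l+1$. So (8) applies. Write $e_ae_bs_\lambda=\sum c_\nu s_\nu$ in $r+1$ variables. Here $\nu_1\le l+2$ and $(\nu,\theta)=\nu_1-\nu_{r+1}$, so
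$$L^{[3]}(e_a,e_b,\sigma_\lambda)=\sum_{\nu_1=l+2,\ \nu_{r+1}=0}c_\nu\,\sigma_{\nu-\theta}.$$
For these $\nu$, the weight dual to $\nu-\theta=(l+1,\nu_2,\dots,\nu_r,1)$ is
$$(l,\ l+1-\nu_r,\ \dots,\ l+1-\nu_2,\ 0).$$
This equals $\mu$ exactly when $\mu_1=l$ and $\nu=\nu(\mu)$. Now apply (9) and Lemma 3.1. ∎

### 3.4. The operator Λ

Let $(\ ,\ )$ be the Poincaré pairing on $H$, which is invariant for $*$. Rotating the $r\times l$ rectangle by $180^\circ$ exchanges the factors $r+c(\square)$ and $l-c(\square)$. Hence $\Lambda$ is self-adjoint.

**Proposition 3.5.** *In $(H,*)$ we have $\big(\Lambda^{[3]}(e_a,e_b,\sigma_\lambda),\sigma_\mu\big)=2N\,\beta(a,b;\lambda,\mu)$.*

*Proof.* Now let $\tilde A=\mathbb Q[x_1,\dots,x_r]^{S_r}$. Multiplication by the Vandermonde determinant $\Delta$ identifies $\tilde A$ with $\bigwedge^r\mathbb Q[x]$, by
$$s_\nu\longleftrightarrow x^{m_1}\wedge\dots\wedge x^{m_r},\qquad m_j=\nu_j+r-j.$$
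The same formula for $\nu\in\mathcal P$ identifies $H$ with $\bigwedge^rM$, where $M=\mathbb Q[x]/(x^N-(-1)^{r-1})$. The rim hook rule [BCF] says that the reduction map $\pi:\tilde A\to(H,*)$ is a ring homomorphism.

Define $\tilde\ell(x^m)=m(N-m)x^{m-1}$ on $\mathbb Q[x]$. Define $\ell$ on $M$ by the same formula for $0\le m<N$. Then $\Lambda$ is the operator that $\ell$ induces on $\bigwedge^rM$ by the Leibniz rule. The operator that $\tilde\ell$ induces on $\tilde A$ is
$$\tilde\Lambda(g)=\Delta^{-1}\sum_{i=1}^r\Big((N-1)\frac{\partial}{\partial x_i}-x_i\frac{\partial^2}{\partial x_i^2}\Big)(\Delta g).$$
This is a differential operator of order two. It preserves $\tilde A$ and lowers degree, so it kills $1$. These two facts give $\tilde\Lambda^{[3]}=0$.

Write $\pi$ also for the reduction $\mathbb Q[x]\to M$. The map $\ell\pi-\pi\tilde\ell$ kills $x^m$ for $m\le N$. It sends $x^{N+1}$ to
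$$(-1)^{r-1}\big((N-1)+(N+1)\big)=(-1)^{r-1}2N.$$
So $\varepsilon=\Lambda\pi-\pi\tilde\Lambda$ kills $s_\nu$ when $\nu_1\le l+1$. When $\nu_1=l+2$ we have $m_1=N+1$, and
$$\varepsilon(s_\nu)=2N\;x^{m_2}\wedge\dots\wedge x^{m_r}\wedge1=2N\,\sigma_{(\nu_2-1,\dots,\nu_r-1,0)}.$$
The last class is read as $0$ if its index is not in $\mathcal P$. In that case $m_2=N$ or $m_r=0$, and the wedge does vanish.

The Poincaré dual of this index is $(l,\,l+1-\nu_r,\dots,l+1-\nu_2)$. As before, it equals $\mu$ exactly when $\mu_1=l$ and $\nu=\nu(\mu)$. Apply (8) to $e_a,e_b,s_\lambda$ and use Lemma 3.1. ∎

## 4. Proofs of Theorems A and C

**Proof of Theorem A.** Put $m_0=(r+1)(l+1)$. Let $C_m$ be the collection of multilinear maps that agrees with $C$ on tuples of Schubert classes of total degree $m$ and vanishes on all other tuples of Schubert classes.

Let $m\le m_0$, and suppose that $C_{m'}=0$ for all $m'<m$. Apply (F2) to a tuple of total degree $m$. By Lemma 3.3, the fusion products in (3) differ from cup products by terms of smaller degree. These terms contribute nothing, by our assumption. Hence $C_m$ is a divisor system for the cup product.

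If $m<m_0$, Proposition 3.4 and (5) show that $\Phi_{C_m}(e_a,e_b,\cdot,\cdot)=0$. So $C_m=0$ by Lemma 2.1. By induction, $C_m=0$ for all $m<m_0$, in agreement with the vanishing theorem of [BGM]. Therefore $C_{m_0}$ is a divisor system for the cup product.

So is $I_1$, by (F3). By Propositions 3.2 and 3.4 and (5), both have degree $\beta(a,b;\lambda,\mu)$ on $(e_a,e_b,\sigma_\lambda,\sigma_\mu)$. Lemma 2.1 gives $C_{m_0}=I_1$. The equality holds integrally because the Picard group is torsion free. ∎

**Proof of Theorem C.** For arbitrary $\alpha_1,\dots,\alpha_n\in(H,*)$, let $D(\alpha_1,\dots,\alpha_n)$ be the right side of (2) with $f(J)=(\Lambda\alpha_J,\alpha_{J^c})$. Self-adjointness gives $f(J)=f(J^c)$, so this is well defined.

Set $\delta_{\{i\}}=-\psi_i$. Then $\delta_J\cdot\Gamma_{J_1,\dots,J_4}$ is $1$ if $J$ is a union of two of the $J_k$, is $-1$ if $J$ or $J^c$ is one of the $J_k$, and is $0$ otherwise [GKM]. By (7),
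$$D(\alpha_1,\dots,\alpha_n)\cdot\Gamma_{J_1,\dots,J_4}=\frac1{2N}\big(\Lambda^{[3]}(\alpha_{J_1},\alpha_{J_2},\alpha_{J_3}),\alpha_{J_4}\big).$$
The form on the right is symmetric by (7). It vanishes when an argument is $1$, because $\Lambda1=0$. So $D$ is a divisor system on $(H,*)$. By (F1), Propositions 3.2 and 3.5, and Lemma 2.1, we get $D=I$. ∎

Theorem A also turns the sufficient condition for nonvanishing in [CGHKLX] into a necessary and sufficient one.

**Corollary 4.1.** *Let $\lambda^\bullet$ be critical, and let $c^\mu_J$ be the coefficient of $\sigma_\mu$ in the cup product $\prod_{i\in J}\sigma_{\lambda^i}$. Then*
$$c_1(\mathbb V)\cdot\Gamma_{J_1,\dots,J_4}=\sum_{\mu^1,\dots,\mu^4\in\mathcal P}\ \prod_{k=1}^4c^{\mu^k}_{J_k}\int_{\mathrm{Fl}(r-1,r+1;N)}\prod_{k=1}^4\partial\sigma_{\mu^k}.$$
*Every summand is nonnegative. So $c_1(\mathbb V)\ne0$ if and only if some summand is nonzero for some F-curve.*

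*Proof.* Combine Theorem A, (F3) and (6). The integrals are nonnegative because they count lines. ∎

## 5. Proof of Theorem B

Let $\lambda^\bullet$ be critical and put $R=\operatorname{rk}\mathbb V$. If $R=0$, then $U_F=0$, and $D_F=0$ by Theorem A. So assume $R>0$.

### 5.1. Standard facts

Fix $z=(z_1,\dots,z_n)\in M_{0,n}$. A *flagged bundle* is a vector bundle on $\mathbb P^1$ with a complete flag in its fibre at each $z_i$. Let $\mathcal E$ be a flagged bundle of rank $r$ or $r+1$, with flags $E^i$. Let $\mathcal Q$ be one of rank $l$, with flags $G^i$. Call a map $\phi:\mathcal E\to\mathcal Q$ *admissible* if
$$\phi(E^i_j)\subset G^i_{l-\lambda^i_j}\qquad(1\le i\le n,\ 1\le j\le r).$$

Let $\mathcal W$ be a flagged bundle with flags $F^i$. Let $\mathcal S\subset\mathcal W$ be a subbundle of rank $r$ or $r+1$ and corank $l$, whose fibre at each $z_i$ lies in the open Schubert cell of $\lambda^i$. Then $\mathcal S$ and $\mathcal Q=\mathcal W/\mathcal S$ inherit flags $S^i$ and $G^i$. Here $S^i_j=\mathcal S_{z_i}\cap F^i_{l+j-\lambda^i_j}$, and $G^i_{l-\lambda^i_j}$ is the image of $F^i_{l+j-\lambda^i_j}$. We use the following four facts.

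**(S1)** If a map $\mathcal E\to\mathcal W$ sends $E^i_j$ into $F^i_{l+j-\lambda^i_j}$ for all $i$ and all $j\le r$, then the composite $\mathcal E\to\mathcal Q$ is admissible. This is immediate from the description of $G^i$.

**(S2)** The tangent space $T_i\subset\operatorname{Hom}(\mathcal S_{z_i},\mathcal Q_{z_i})$ to the Schubert cell consists of the maps sending each $S^i_j$ into $G^i_{l-\lambda^i_j}$ [BGM, §2.2].

**(S3) Theta functions.** The space $\mathbb V_z^*$ is the space of sections of a line bundle on the stack of flagged bundles of rank $r+1$ with trivialized determinant [Pa, LS]. Evaluation at the trivial bundle with flags $E$ is, up to a nonzero scalar, pairing with $v_E(z)$.

A flagged bundle $\mathcal Q$ of rank $l$ and degree $1$ determines, up to a scalar, an element $\Theta_{\mathcal Q}\in\mathbb V_z^*$ such that
$$\Theta_{\mathcal Q}(\mathcal E)=0\iff\text{there is a nonzero admissible map }\mathcal E\to\mathcal Q.$$
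It is the canonical section of the inverse determinant of cohomology of the sheaf of admissible maps. That sheaf has Euler characteristic $(r+1)(l+1)-\sum|\lambda^i|=0$. See [Be, BGM].

**(S4) Witten's dictionary** ([Be]; [BGM, Theorem 3.3]). Give $\mathcal W=\mathcal O(1)\oplus\mathcal O^N$ general flags. Then exactly $R$ subbundles of rank $r+1$ and degree $0$ have their fibre at each $z_i$ in the Schubert variety of $\lambda^i$. By Kleiman's theorem, these fibres lie in the open cells, and the intersection is transverse in the smooth scheme of subbundles.

### 5.2. The space $U_F$ generates $\mathbb V$ at a general point

Fix $z^0\in M_{0,n}$ and general flags $\tilde F^i$ on $\mathcal W=\mathcal O(1)\oplus\mathcal O^N$ at the points $z_i^0$. Each hyperplane $\tilde F^i_N$ projects isomorphically to $\mathbb C^N$. So the images $F^i_j$ of the $\tilde F^i_j$, for $j\le N$, form a flag $F^i$ in $\mathbb C^N$. The map $\tilde F\mapsto F$ is dominant, so every sufficiently general $F$ arises in this way.

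Let $\mathcal E_1,\dots,\mathcal E_R$ be the subbundles given by (S4). We claim that each is a trivial bundle. Otherwise $\mathcal E_a$ has a summand of positive degree, which must be $\mathcal O(1)\subset\mathcal W$. Then $\mathcal E_a=\mathcal O(1)\oplus\mathcal S$, where $\mathcal S\subset\mathcal O^N$ is a subbundle of rank $r$ and degree $-1$ with $\mathcal S_{z^0_i}\in X_{\lambda^i}(F^i)$ for all $i$. But the subbundles of rank $r$ and degree $-1$ form a variety of dimension $rl+N<\sum|\lambda^i|$. So no such $\mathcal S$ exists for general $F$, which proves the claim.

Write $\mathcal E_a=\mathbb C^{r+1}\otimes\mathcal O$, and let $E_a$ be its tuple of induced flags. Projection to $\mathcal O^N$ gives a linear map $\iota:\mathbb C^{r+1}\to\mathbb C^N$ satisfying (1). It is injective, because a nonzero vector in its kernel would be a nowhere vanishing section of $\mathcal O(1)$. Thus $u_a:=v_{E_a}$ lies in $U_F$.

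We now use Belkale's argument. For $a\ne b$, the map $\mathcal E_a\to\mathcal W/\mathcal E_b$ is nonzero, and it is admissible by (S1). By (S2) and transversality, there is no nonzero admissible map $\mathcal E_a\to\mathcal W/\mathcal E_a$. So the matrix $\big(\Theta_{\mathcal W/\mathcal E_b}(\mathcal E_a)\big)$ is diagonal with nonzero diagonal entries. Hence the vectors $u_a(z^0)$ are independent, and
$$u_1\wedge\dots\wedge u_R\ne0\quad\text{in }H^0(\overline M_{0,n},\det\mathbb V).\tag{11}$$

### 5.3. The rank drops along $D_F$

**Lemma 5.1.** *Let $P$ be a prime divisor of multiplicity $m>0$ in $D_F$. At a general point $z\in P$, the map $U_F\to\mathbb V_z$ has rank at most $R-m$.*

*Proof.* Let $Z^\circ\subset Z_F$ be the locus where the source curve is smooth and the marked points map to the open Schubert cells. By Kleiman's theorem, $Z^\circ$ is dense in $Z_F$ and is a transverse intersection. So a general $z\in P$ lies in $M_{0,n}$. By generic smoothness, there are $m$ distinct points of $Z^\circ$ over $z$ at which $\eta|_{Z^\circ}$ is unramified.

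These points give distinct subbundles $\mathcal S_1,\dots,\mathcal S_m\subset\mathcal O^N$ of rank $r$ and degree $-1$. Their quotients $\mathcal Q_b$ are flagged bundles of rank $l$ and degree $1$. We show that the elements $\Theta_{\mathcal Q_b}\in\mathbb V_z^*$ annihilate $U_F$ and are linearly independent.

*They annihilate $U_F$.* Suppose that $E$ and $\iota$ satisfy (1). The composite $\mathbb C^{r+1}\otimes\mathcal O\to\mathcal O^N\to\mathcal Q_b$ is admissible by (S1). It is nonzero because $\iota$ has rank $r+1$ while $\mathcal S_b$ has rank $r$. By (S3), $\Theta_{\mathcal Q_b}$ kills $v_E(z)$.

*They are independent.* Fix $b$. Write $\mathcal S=\mathcal S_b$ and $\mathcal Q=\mathcal Q_b$, and let $g:\mathbb P^1\to X$ be the corresponding map. Consider the restriction map
$$\tau:\operatorname{Hom}(\mathcal S,\mathcal Q)\longrightarrow\bigoplus_{i=1}^n\operatorname{Hom}(\mathcal S_{z_i},\mathcal Q_{z_i})/T_i.$$
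Its kernel is the tangent space to the fibre of $\eta|_{Z^\circ}$, so $\tau$ is injective. Its source has dimension $rl+N$ and its target has dimension $rl+N+1$, so $\tau$ is not surjective.

A first order deformation of the pointed map moves $g$ and the points $z_i$. Transversality of $Z^\circ$ therefore says that the target is spanned by the image of $\tau$ together with the velocity vectors $g'(z_i)$, each placed in the $i$-th summand. Choose $k$ such that
$$g'(z_k)\notin\operatorname{im}\tau.\tag{12}$$

Let $B\subset\mathbb C^N$ be the $(r+1)$-dimensional span of the $r$-planes on the line $g$. Then $(B\otimes\mathcal O)/\mathcal S\cong\mathcal O(1)$. Its inclusion $\gamma:\mathcal O(1)\to\mathcal Q\cong\mathcal O(1)\oplus\mathcal O^{l-1}$ spans $\operatorname{Hom}(\mathcal O(1),\mathcal Q)$.

The vector $g'(z_k)\in\operatorname{Hom}(\mathcal S_{z_k},\mathcal Q_{z_k})$ takes values in $B/\mathcal S_{z_k}$. So $g'(z_k)=\gamma\,\xi_k$ for a linear map $\xi_k:\mathcal S_{z_k}\to\mathcal O(1)_{z_k}$. Put $\xi_i=0$ for $i\ne k$. Define
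$$\mathcal E'_b=\mathcal O(1)\oplus\mathcal S,$$
a bundle of rank $r+1$ and degree $0$. Give it the flag at $z_i$ whose $j$-th step, for $j\le r$, is the graph of $\xi_i|_{S^i_j}$.

Every map $\mathcal E'_b\to\mathcal Q$ has the form $(c\gamma,\phi)$ with $c\in\mathbb C$ and $\phi\in\operatorname{Hom}(\mathcal S,\mathcal Q)$. By (S2), it is admissible exactly when $\phi_{z_i}+c\gamma\xi_i\in T_i$ for all $i$, that is, when
$$\tau(\phi)+c\,g'(z_k)=0.$$
By (12) this forces $c=0$, and then $\phi=0$ because $\tau$ is injective. Hence $\Theta_{\mathcal Q_b}(\mathcal E'_b)\ne0$.

For $a\ne b$, the composite $\mathcal E'_b\to\mathcal S_b\to\mathcal O^N\to\mathcal Q_a$ is admissible by (S1). It is nonzero because $\mathcal S_b\ne\mathcal S_a$. Hence $\Theta_{\mathcal Q_a}(\mathcal E'_b)=0$. It follows that $\Theta_{\mathcal Q_1},\dots,\Theta_{\mathcal Q_m}$ are independent. ∎

### 5.4. Conclusion

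Let $w_1,\dots,w_R$ be any elements of $U_F$, and let $P$ have multiplicity $m>0$ in $D_F$. Consider the matrix of the $w_a$ over the discrete valuation ring at the generic point of $P$. By Lemma 5.1, its reduction has corank at least $m$, so its determinant has valuation at least $m$. Thus
$$w_1\wedge\dots\wedge w_R\in H^0\big(\overline M_{0,n},\ \det\mathbb V\otimes\mathcal O(-D_F)\big).$$

By Theorem A, this line bundle is trivial. So the nonzero section (11) of $\det\mathbb V$ has divisor exactly $D_F$, and every $w_1\wedge\dots\wedge w_R$ is a constant multiple of it.

Finally, let $u\in U_F$. Away from $D_F$, Cramer's rule gives $u=\sum c_au_a$ with
$$c_a=\frac{u_1\wedge\dots\wedge u_{a-1}\wedge u\wedge u_{a+1}\wedge\dots\wedge u_R}{u_1\wedge\dots\wedge u_R}.$$
We have just seen that these ratios are constants. Hence $u_1,\dots,u_R$ is a basis of $U_F$, and the determinant of $U_F\otimes\mathcal O\to\mathbb V$ is the section (11). This proves Theorem B. ∎
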